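# Distribution-Free Confidence Bands for Multivariate Quantile Functions: a center-outward rank approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct simultaneous confidence bands for the center-outward quantile and distribution functions of a law on $\mathbb R^d$, $d\ge2$. These bands (a) have their nominal coverage for every sample size and every distribution, (b) for $d\ge3$ and bounded support, have width of order $(\log n/n)^{1/d}$ wherever the quantile function is locally smooth and nondegenerate, whatever it does elsewhere, and (c) cannot be improved in order by any valid band. The main tool, which is useful in its own right, is a distribution-free $L^1$ inequality for optimal transport maps. It also shows that, for $d\geq3$, the minimax $L^1$ risk over all distributions on a ball is of order $n^{-1/d}$, and that the empirical quantile function attains it. In dimension two, the rates are optimal up to logarithmic factors.

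## 1 Introduction

On the real line, an empirical quantile function comes with an error bound that needs no assumptions: the Kolmogorov–Smirnov band. Its multivariate counterpart, the optimal transport map from a reference distribution on the unit ball (Chernozhukov et al. 2017; Hallin et al. 2021), is now widely used to draw quantile contours and regions. These are reported without any comparable guarantee.

The existing theory does not supply one. Optimal $L^2$ rates are known when the map is globally Lipschitz or smoother (Hütter and Rigollet 2021; Ghosal and Sen 2022; Manole et al. 2024), or when the distribution has finite support (Pooladian et al. 2023). Limit theorems are known for smoothed estimators at a point of the torus (Manole et al. 2023), for potentials when $d\le3$ (González-Sanz, Mordant and Sheng 2026), and for scalar functionals (Kono 2026). To our knowledge, confidence bands for the map itself exist only for $d=1$ (Ponnoprat et al. 2024). Balakrishnan et al. (2025) and del Barrio et al. (2025) survey the field.

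Even a functional limit theorem would only yield a band $\mathcal Q^{(n)}$ for the quantile function $\mathbf Q_\pm$ such that
$$\liminf_{n\to\infty}{\rm P}\big[\mathbf Q_\pm(u)\subset\mathcal Q^{(n)}(u)\text{ for all }u\big]\ge1-\alpha\tag{1.1}$$
for each $\rm P$ in some class of smooth laws. The univariate band satisfies the much stronger requirement
$$\inf_{n}\ \inf_{\text{all }\rm P}\ {\rm P}\big[\mathbf Q_\pm(u)\subset\mathcal Q^{(n)}(u)\text{ for all }u\big]\ge1-\alpha.\tag{1.2}$$
The difference matters, since $\mathbf Q_\pm$ jumps as soon as the support of $\rm P$ is disconnected. Even for smooth laws, there is evidence against a standard root-$n$ linear expansion (González-Sanz, Sheng, Wu and Avella Medina 2026). General stability theory is of limited help. Transport maps depend on their target in a merely Hölder way (Delalande and Mérigot 2023), and the sharp exponent $1/3$ (OpenAI 2026) yields, for $d\geq5$, an $L^2$ rate of only $n^{-1/(3d)}$.

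Our way out is borrowed from Hallin, La Vecchia and Liu (2020), who obtain uniformly valid tests for VAR models by comparing two arrays: the population values $\mathbf F_\pm(X_i)$ of the center-outward distribution function, and their empirical counterparts. Neither array has a law that depends on $\rm P$. Those authors need the difference to vanish for each $\rm P$. We use the same comparison quantitatively. The true and the empirical quantile functions both send a nearly uniform configuration onto *the same sample*. All the sampling error can therefore be moved to the reference side, where it is distribution-free. We show that transport maps are Lipschitz-stable in $L^1$ under perturbations of that side, with no assumption on $\rm P$. A local argument then turns this into a sharp uniform bound, and into a band satisfying (1.2).

Several ingredients have antecedents. Duality gaps are converted into distances between maps by Li and Nochetto (2021) and Carlier (2023). The oscillation of subdifferentials is integrated by Carlier et al. (2025). The closest precursor of our local argument is the large-scale regularity theory of Goldman et al. (2021), developed for perturbations of a constant density; our blow-up proof follows the scheme of Simon (1997). Inverting a multiscale test under a shape constraint is a familiar route to univariate bands (Dümbgen 2003).

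Section 2 sets up the notation and the two distribution-free statistics we need. Section 3 contains the $L^1$ inequality and its consequences for estimation. Section 4 passes from integrated to uniform error. Section 5 constructs the bands and establishes their optimality, and Section 6 gives examples. Proofs are in the appendices.

## 2 Methodological background

The construction rests on two ingredients:

(a) the pivotal nature of center-outward ranks, which controls the global error (Section 2.2);

(b) a distribution-free bound on counts in boxes, which controls the local error (Section 2.3).

### 2.1 Notation and general setting

Let $d\ge2$, let $\mathbb S_d$ be the open unit ball, and let $\lambda$ be the uniform distribution on it. Fix $a\in\{0,d-1\}$ and put
$$\Pi(v):=\|v\|^av,\qquad\nu:=\Pi\#\lambda .$$
The reference distribution $\nu$ has density $p(u)\propto\|u\|^{-a}$. For $a=d-1$, it is the spherical uniform used for center-outward ranks. For $a=0$, it is $\lambda$. We treat both cases together.

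Call *potential* any finite convex function $\chi$ on $\mathbb S_d$, and write ${\rm P}_\chi:=\nabla\chi\#\nu$. Every distribution $\rm P$ on $\mathbb R^d$ equals ${\rm P}_\psi$ for a potential $\psi$, unique up to an additive constant (McCann 1995). Its quantile and distribution functions are the set-valued maps
$$\mathbf Q_\pm(u):=\partial\psi(u),\qquad\mathbf F_\pm(x):=\{u\in\mathbb S_d:x\in\partial\psi(u)\}.$$
The first is single-valued almost everywhere.

We observe $X_1,\dots,X_n$ i.i.d. with law $\rm P$, $n\geq2$. Their empirical distribution is ${\rm P}^{(n)}$, and $L^{(n)}:=\max_{i,j}\|X_i-X_j\|$. The empirical quantile function $\mathbf Q^{(n)}_\pm$ is the quantile function of ${\rm P}^{(n)}$. Three rates appear below.

| | $\tau_n$ | $\rho_n$ | $\beta_n$ |
|---|---|---|---|
| $d\ge3$ | $n^{-1/d}$ | $(\log n/n)^{1/d}$ | $(\log n/n)^{1/d}$ |
| $d=2$ | $(\log n/n)^{1/2}$ | $(\log n)^{3/4}n^{-1/2}$ | $(\log n)^{3/2}n^{-1/2}$ |

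Constants $c,C$ may change from line to line. In Section 3 and Appendices A and B, they depend on $d$ only.

### 2.2 Center-outward ranks as a pivot

We may write $X_i=\nabla\psi(\Pi V_i)$ with $V_1,\dots,V_n$ i.i.d. with law $\lambda$. When $\rm P$ has a density, $\Pi V_i=\mathbf F_\pm(X_i)$ almost surely. Let $W_\infty$ be the bottleneck transport distance, and
$$W^{(n)}:=W_\infty\Big(n^{-1}\sum_{i}\delta_{V_i},\ \lambda\Big).$$
The law of $W^{(n)}$ depends only on $n$ and $d$, and $W^{(n)}=O_{\rm P}(\rho_n)$ (García Trillos and Slepčev 2015, Theorem 1.1).

**Definition 2.1.** A potential $\chi$ is *$r$-compatible* with the sample if there is a random triple $(V,V',X)$, with $V\sim\lambda$, $V'\in\mathbb S_d$ and $X\sim{\rm P}^{(n)}$, such that almost surely
$$\|V-V'\|\le r\quad\text{and}\quad X\in\partial\chi(\Pi V').$$

In words, the ranks that $\chi$ assigns to the observations are within $r$ of being uniform. Three cases are of interest.

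- The true potential $\psi$ is $W^{(n)}$-compatible.
- The potential of ${\rm P}^{(n)}$ is $0$-compatible.
- Let $\mathfrak G$ be an $n$-point grid such that the empirical law of $\Pi^{-1}\mathfrak G$ is within $W_\infty$-distance $\varepsilon$ of $\lambda$. By linear programming duality, the optimal assignment of the sample to $\mathfrak G$ has a potential of the form $\max_i(\langle X_i,u\rangle-c_i)$. This *grid potential* is $\varepsilon$-compatible.

### 2.3 Counts in boxes

A box is a product of $d$ intervals. For two distributions, define the distance
$$\Delta({\rm P}_1,{\rm P}_2):=\sup_{A\text{ box}}\big|{\rm P}_1(A)^{1/2}-{\rm P}_2(A)^{1/2}\big|.$$
Boxes cut out at most $S:=(2n+1)^{2d}$ subsets of $2n$ points. We use the Vapnik–Chervonenkis relative deviation inequalities (Boucheron et al. 2005, Theorem 5.1). They state that each of the suprema of $({\rm P}-{\rm P}^{(n)})(A)/{\rm P}(A)^{1/2}$ and $({\rm P}^{(n)}-{\rm P})(A)/{\rm P}^{(n)}(A)^{1/2}$ exceeds $2\{\log(4S/\delta)/n\}^{1/2}$ with probability at most $\delta$. Hence, for every $\rm P$,
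$${\rm P}\big[\Delta({\rm P}^{(n)},{\rm P})^2>\kappa_{n,\alpha}\big]\le\frac\alpha2,\qquad\kappa_{n,\alpha}:=\frac4n\Big(2d\log(2n+1)+\log\frac{16}\alpha\Big).\tag{2.1}$$

## 3 A distribution-free $L^1$ inequality for center-outward quantile functions

### 3.1 The inequality

The following deterministic result involves no smoothness, curvature, or moment condition.

**Proposition 3.1.** *If two potentials $\chi$ and $\tilde\chi$ are $r$-compatible with the same sample, $r>0$, then*
$$\int_{\|u\|<1-6dr}\|\nabla\chi(u)-\nabla\tilde\chi(u)\|\,du\le CL^{(n)}r.$$

See Appendix B for the proof. Taking the true and the empirical potentials gives a multivariate substitute for the Dvoretzky–Kiefer–Wolfowitz inequality.

**Corollary 3.1.** *For every $\rm P$ and every $n$, almost surely,*
$$\int_{\|u\|<1-6dW^{(n)}}\|\mathbf Q^{(n)}_\pm(u)-\mathbf Q_\pm(u)\|\,du\le CL^{(n)}W^{(n)}.$$

On the right-hand side, $L^{(n)}$ is observed and $W^{(n)}$ is distribution-free.

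### 3.2 Estimation without regularity assumptions

In expectation, the bound can be sharpened. Let $\mathcal P_L$ be the set of *all* distributions supported in the closed ball of radius $L$ about the origin.

**Proposition 3.2.** *For all $n\ge2$,*

*(i)* $\displaystyle\sup_{{\rm P}\in\mathcal P_L}{\rm E}\int_{\mathbb S_d}\|\mathbf Q^{(n)}_\pm-\mathbf Q_\pm\|\,du\le CL\tau_n$*, and the gradient of the grid potential satisfies the same bound with $\tau_n+\varepsilon$ in place of $\tau_n$;*

*(ii)* $\displaystyle\inf_{\hat{\mathbf Q}}\sup_{{\rm P}\in\mathcal P_L}{\rm E}\int_{\mathbb S_d}\|\hat{\mathbf Q}-\mathbf Q_\pm\|\,du\ge cLn^{-1/d}$*, where the infimum is over all estimators.*

The proofs are in Appendices B and D. For $d\ge3$, the minimax risk is thus of exact order $Ln^{-1/d}$. The lower bound uses uniformly bi-Lipschitz maps only, so assuming that regularity does not improve the rate.

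Part (i) also gives an $L^2$ rate $\tau_n^{1/2}$, which we do not claim to be optimal. For $a=0$ and $d\ge5$, part (i) could alternatively be obtained by combining Lemma B1 below with the $n^{-2/d}$ bound of Chizat et al. (2020) on the bias of the empirical transport cost. Their bound does not give the optimal rate for $d\le4$.

## 4 From integrated to uniform error

A band cannot be narrow at a jump of $\mathbf Q_\pm$. We study its width where the following local condition holds.

**Assumption 1.** The set $D\subset\mathbb S_d$ is open, and $0\notin D$ if $a>0$. For some $\gamma\in(0,1)$, the potential $\psi$ belongs to $C^{2,\gamma}_{\rm loc}(D)$, and its Hessian is positive definite on $D$.

Nothing is assumed outside $D$. For $0<\kappa\le1/e$, put $\beta(\kappa):=\kappa^{1/d}$ if $d\ge3$, and $\beta(\kappa):=\kappa^{1/2}\log(1/\kappa)$ if $d=2$.

**Proposition 4.1.** *Let Assumption 1 hold. Let $K\subset K'\subset D$ be compact, with $K$ in the interior of $K'$. There is a constant $C=C(d,\psi,K,K')$ such that the following holds. Let $\chi$ be any potential with $\Delta({\rm P}_\chi,{\rm P})^2\le\kappa\le1/e$, $\kappa>0$, and put*
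$$\mathcal E:=\beta(\kappa)+\int_{K'}\|\nabla\chi-\nabla\psi\|\,du .$$
*Then, for all $u\in K$,*

*(i) $\|x-\nabla\psi(u)\|\le C\mathcal E$ for every $x\in\partial\chi(u)$;*

*(ii) $\|\tilde u-u\|\le C\mathcal E$ for every $\tilde u$ such that $\nabla\psi(u)\in\partial\chi(\tilde u)$.*

See Appendix C for the proof. The competitor $\chi$ need not be smooth, and ${\rm P}_\chi$ may be discrete. The integral in $\mathcal E$ carries the influence of distant, possibly irregular, parts of $\rm P$. That is the term which Proposition 3.1 controls.

## 5 Confidence bands

### 5.1 Construction and validity

Let $r_{n,\alpha}$ be the $(1-\alpha/2)$ quantile of $W^{(n)}$. Like $\kappa_{n,\alpha}$, it depends only on $n$, $d$ and $\alpha$. Define the confidence set
$$\mathcal C^{(n)}:=\big\{\chi:\ \chi\text{ is }r_{n,\alpha}\text{-compatible and }\Delta({\rm P}_\chi,{\rm P}^{(n)})^2\le\kappa_{n,\alpha}\big\}$$
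and the bands
$$\mathcal Q^{(n)}(u):=\bigcup_{\chi\in\mathcal C^{(n)}}\partial\chi(u),\qquad\mathcal F^{(n)}(x):=\{u\in\mathbb S_d:x\in\mathcal Q^{(n)}(u)\}.$$
They involve no bandwidth and no smoothness parameter. The set $\mathcal C^{(n)}$ always contains the potential of ${\rm P}^{(n)}$. Statements below about all members of $\mathcal C^{(n)}$ may be read in inner or outer probability; each is controlled by measurable events.

**Proposition 5.1.** *For every $n$ and every distribution $\rm P$ on $\mathbb R^d$, with probability at least $1-\alpha$,*
$$\mathbf Q_\pm(u)\subset\mathcal Q^{(n)}(u)\ \text{ for all }u\in\mathbb S_d\qquad\text{and}\qquad\mathbf F_\pm(x)\subset\mathcal F^{(n)}(x)\ \text{ for all }x\in\mathbb R^d.$$

Indeed, $\psi\in\mathcal C^{(n)}$ unless $W^{(n)}>r_{n,\alpha}$ or the event in (2.1) occurs. Each has probability at most $\alpha/2$.

### 5.2 Width

**Proposition 5.2.** *Let Assumption 1 hold and let $K\subset D$ be compact. Then*
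$$\sup_{u\in K}\ \sup_{x\in\mathcal Q^{(n)}(u)}\|x-\mathbf Q_\pm(u)\|\quad\text{and}\quad\sup_{u\in K}\ \sup_{\tilde u\in\mathcal F^{(n)}(\mathbf Q_\pm(u))}\|\tilde u-u\|$$
*are both $O_{\rm P}(\beta_n+L^{(n)}\rho_n)$. In particular, if $d\ge3$ and $\rm P$ has bounded support, both are $O_{\rm P}\big((\log n/n)^{1/d}\big)$.*

See Appendix D for the proof. Since the band contains $\mathbf Q_\pm^{(n)}$, we obtain a rate in the Glivenko–Cantelli theorem.

**Corollary 5.1.** *Under Assumption 1, if $\rm P$ has bounded support, then*
$$\sup_{u\in K}\ \sup_{x\in\mathbf Q^{(n)}_\pm(u)}\|x-\mathbf Q_\pm(u)\|=O_{\rm P}(\beta_n).$$

By comparison, interpolating an $L^2$ rate $n^{-1/d}$ by means of monotonicity gives only $n^{-2/(d(d+2))}$. The $L^2$ results cited in Section 1 moreover require global regularity.

### 5.3 Optimality

The next result, in the spirit of Low (1997), holds at each fixed $\rm P$, however smooth.

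**Proposition 5.3.** *Let Assumption 1 hold, let $K\subset D$ be compact with nonempty interior, and let $\alpha<1/2$. There is $c>0$ such that every band $\mathcal B^{(n)}$ satisfying (1.2) has*
$$\liminf_{n\to\infty}{\rm P}\Big[\sup_{u\in K}{\rm diam}\,\mathcal B^{(n)}(u)\ge c(\log n/n)^{1/d}\Big]\ge1-2\alpha.$$

See Appendix D for the proof. For $d\ge3$ and bounded support, Propositions 5.2 and 5.3 match, including the logarithm.

## 6 Examples

**Example 1** (*Bounded convex support*). Let $\rm P$ have a locally Hölder density, bounded away from zero and infinity on a bounded convex open set. Assumption 1 holds locally on $\mathbb S_d\setminus\{0\}$, by Caffarelli (1990, 1992) and, for $a=d-1$, del Barrio et al. (2020). The sets $\bigcup_{\|u\|=t}\mathcal Q^{(n)}(u)$, $0<t<1$, cover all quantile contours simultaneously. For each $t$, this tube lies within $O_{\rm P}(\beta_n)$ of the true contour.

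**Example 2** (*Full support*). Let $a=d-1$, and let $\rm P$ have a positive, locally Hölder density on $\mathbb R^d$. Assumption 1 again holds away from the origin (Figalli 2018). If the tails are sub-exponential, then $L^{(n)}=O_{\rm P}(\log n)$, and the width is optimal up to a logarithmic factor. Under polynomial tails, coverage is unaffected, but our bound on the width loses a power of $n$.

**Example 3** (*Mixtures and atoms*). Let $\rm P$ have bounded support, with separated components, atoms, or mass on lower-dimensional sets. The band remains valid, and the $L^1$ risk is still $O(\tau_n)$. On any region where Assumption 1 holds, the width is $O_{\rm P}(\beta_n)$. The band does not need to know where that region is.

## 7 Conclusion

Center-outward ranks move the sampling error to a side where its law is known. This yields confidence bands for multivariate quantile functions that are valid for all distributions and all sample sizes. For $d\ge3$ and bounded support, their width has the optimal order, and the same idea determines the minimax $L^1$ risk without regularity assumptions.

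Some questions remain. There are logarithmic gaps for $d=2$, and the factor $L^{(n)}$ is probably not optimal for unbounded support. The constant in Proposition 4.1 comes from a compactness argument; it is not used in constructing the band. Finally, $\mathcal Q^{(n)}$ is defined by test inversion, and we give no efficient algorithm for computing its boundary.

## Appendix A: Convex-analytic preparation

For a convex function $\chi$ on $\mathbb R^d$, let $\omega_\chi(u,s)$ be the diameter of $\partial\chi(\bar B(u,s))$. Put
$$s_r(v):=d\,r\min(1,\|v\|+r)^a,\qquad I_\chi(r):=\int s_r(v)\,\omega_\chi\big(\Pi v,s_r(v)\big)\,d\lambda(v).$$
The Jacobian matrix of $\Pi$ at $v$ has norm $(a+1)\|v\|^a$. Hence, for $v,v'\in\mathbb S_d$,
$$\|v-v'\|\le r\ \Longrightarrow\ \|\Pi v-\Pi v'\|\le s_r(v)\le dr.\tag{A1}$$

**Lemma A1.** *If $\chi$ is convex and $L$-Lipschitz on $\mathbb R^d$, then $I_\chi(r)\le CLr^2$ for all $r>0$.*

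*Proof.* Let $\chi$ be differentiable at $u$, and put $h(z):=\chi(u+z)-\chi(u)-\langle\nabla\chi(u),z\rangle\ge0$. Subgradients of $h$ on $\bar B(0,s)$ have norm at most $s^{-1}\max_{\|z\|\le2s}h(z)$. The ball of radius $2s$ lies in the convex hull of the points $\pm\ell e_k$, where $\ell=2s\sqrt d$ and $e_1,\dots,e_d$ is the canonical basis. Therefore
$$\omega_\chi(u,s)\le\frac2s\sum_{k=1}^d\big[\chi(u+\ell e_k)+\chi(u-\ell e_k)-2\chi(u)\big].$$
The $k$th bracket is nonnegative, and its integral along any line parallel to $e_k$ is at most $2L\ell^2$. By Fubini's theorem, for all $R,s>0$,
$$\int_{B(0,R)}\omega_\chi(u,s)\,du\le CLsR^{d-1}.\tag{A2}$$
This proves the lemma for $a=0$.

For $a=d-1$, consider the shells $t/2<\|v\|\le t$ with $t=2^{-j}\ge r$, $j\geq 0$. On such a shell, $s_r(v)\le Crt^{d-1}$, $\|\Pi v\|\le t^d$, and $p(\Pi v)\le Ct^{-d(d-1)}$. By (A2), the shell contributes at most $CLr^2t^{2(d-1)}$, which is summable over $j$. The remaining set lies in $\{\|v\|<r\}$ and contributes at most $2L\,dr\min(1,r)^d\le CLr^2$. ∎

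**Lemma A2.** *Let $\|X_i\|\le L$ for all $i$, and let $\chi$ be $r$-compatible, $r>0$. There is a convex, $2L$-Lipschitz function on $\mathbb R^d$ that is $r$-compatible and equals $\chi$ on $B(0,1-6dr)$.*

*Proof.* Let $\|u\|<1-6dr$ and $0\ne y\in\partial\chi(u)$. Since $\nu$ has full support in the ball, (A1) provides an index $i$ and a point $u'$ within $2dr$ of $u+6dr\,y/\|y\|$ such that $X_i\in\partial\chi(u')$. By monotonicity of $\partial\chi$,
$$4dr\|y\|\le\langle y,u'-u\rangle\le\langle X_i,u'-u\rangle\le8drL,$$
so $\|y\|\le2L$. Now take the supremum of all affine minorants of $\chi$ whose slope has norm at most $2L$. It equals $\chi$ on $B(0,1-6dr)$ and preserves every relation $X_i\in\partial\chi(u')$. ∎

**Lemma A3.** *Let $\psi$ be twice continuously differentiable on $B=B(u_0,R)\subset\mathbb S_d$, with Hessian at least $\Lambda^{-1}I$. Let $\chi$ be a potential such that $\|y-\nabla\psi(z)\|\le M_0$ for all $z\in B$ and $y\in\partial\chi(z)$. Let $x\in\partial\chi(u)$ for some $u\in\mathbb S_d$, and put $b:=\Lambda(\|x-\nabla\psi(u_0)\|+M_0)$. If $b<R$, then $\|u-u_0\|\le b$.*

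*Proof.* Take $z\in B$ on the segment $[u_0,u]$ and $y\in\partial\chi(z)$, with $y=x$ if $z=u$. Monotonicity gives $\langle x-y,z-u_0\rangle\ge0$. Hence
$$\langle x-\nabla\psi(u_0),z-u_0\rangle\ge\langle y-\nabla\psi(u_0),z-u_0\rangle\ge\Lambda^{-1}\|z-u_0\|^2-M_0\|z-u_0\|.$$
Thus $\|z-u_0\|\le b<R$. The segment therefore cannot leave $B$, and we may take $z=u$. ∎

## Appendix B: Proofs of Proposition 3.1 and Proposition 3.2(i)

For $\chi$ convex on $\mathbb R^d$, with conjugate $\chi^*$, let
$$\Gamma_\chi(u,x):=\chi(u)+\chi^*(x)-\langle u,x\rangle\ge0.$$
We need an upper and a lower bound on this gap. Let $\chi$ be differentiable at $u$.

If $x\in\partial\chi(u')$ with $\|u-u'\|\le s$, then
$$\Gamma_\chi(u,x)=\chi(u)-\chi(u')-\langle x,u-u'\rangle\le\langle\nabla\chi(u)-x,u-u'\rangle\le s\,\omega_\chi(u,s).\tag{B1}$$

For any $x$, any unit vector $e$, and $y\in\partial\chi(u+se)$,
$$\Gamma_\chi(u,x)\ge\chi(u)-\chi(u+se)+s\langle e,x\rangle\ge s\langle e,x-y\rangle.$$
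Choosing $e$ in the direction of $x-\nabla\chi(u)$ gives
$$s\|x-\nabla\chi(u)\|\le\Gamma_\chi(u,x)+s\,\omega_\chi(u,s).\tag{B2}$$

**Lemma B1.** *Fix the sample. Let $\chi,\tilde\chi$ be convex and $L$-Lipschitz on $\mathbb R^d$, with $\tilde\chi$ $r$-compatible and $\chi^*(X_i)<\infty$ for all $i$. For every coupling $(U,X)$ of $\nu$ and ${\rm P}^{(n)}$,*
$$r\int_{\mathbb S_d}\|\nabla\chi-\nabla\tilde\chi\|\,du\le C\big({\rm E}\,\Gamma_\chi(U,X)+Lr^2\big).$$

*Proof.* Let $(\tilde V,\tilde V',X)$ be the triple in Definition 2.1 for $\tilde\chi$, glued to $(U,X)$ along $X$. Put $\tilde U:=\Pi\tilde V$ and $s:=s_r(\tilde V)$. Since $U$ and $\tilde U$ have the same law,
$${\rm E}\,\Gamma_\chi(\tilde U,X)+{\rm E}\,\Gamma_{\tilde\chi}(U,X)={\rm E}\,\Gamma_\chi(U,X)+{\rm E}\,\Gamma_{\tilde\chi}(\tilde U,X).$$
The second term on the left is nonnegative. By (A1) and (B1), the second term on the right is at most $I_{\tilde\chi}(r)$. So (B2) yields
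$${\rm E}\big[s\|X-\nabla\chi(\tilde U)\|\big]\le{\rm E}\,\Gamma_\chi(U,X)+I_{\tilde\chi}(r)+I_\chi(r).$$
Also ${\rm E}[s\|X-\nabla\tilde\chi(\tilde U)\|]\le I_{\tilde\chi}(r)$, by (A1). Adding these bounds and applying Lemma A1,
$$\int s_r(v)\,\|\nabla\chi-\nabla\tilde\chi\|(\Pi v)\,d\lambda(v)\le{\rm E}\,\Gamma_\chi(U,X)+CLr^2.$$
Finally, $s_r(v)\ge r\|v\|^a\ge r\|v\|^{ad}$, and the Jacobian determinant of $\Pi$ is $(a+1)\|v\|^{ad}$. The change of variables $u=\Pi v$ concludes. ∎

**Proof of Proposition 3.1.** Translate the sample so that $X_1=0$; this subtracts the same linear function from both potentials. By Lemma A2, we may assume that both are $2L^{(n)}$-Lipschitz on $\mathbb R^d$, without changing the integral. Let $(V,V',X)$ be the triple for $\chi$, and $U:=\Pi V$. By (A1), (B1) and Lemma A1,
$${\rm E}\,\Gamma_\chi(U,X)\le I_\chi(r)\le CL^{(n)}r^2.$$
Lemma B1 gives the result. ∎

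**Proof of Proposition 3.2(i).** Since $\|\nabla\psi\|\le L$, the potential $\psi$ extends to a convex $L$-Lipschitz function on $\mathbb R^d$. The estimated potential $\hat\psi$ is a maximum of affine functions with slopes $X_i$. It is $L$-Lipschitz and $\varepsilon$-compatible, with $\varepsilon=0$ in the case of $\mathbf Q_\pm^{(n)}$.

There is a Lipschitz map $T$ from the flat torus $\mathbb R^d/\mathbb Z^d$ to the closed ball that pushes the uniform law to $\lambda$. To obtain it, fold the torus onto a cube and apply the bi-Lipschitz, volume-preserving map of Griepentrog et al. (2008). We may thus assume that $V_i=T(Y_i)$, with $Y_i$ i.i.d. uniform on the torus.

Let $\zeta$ be uniform on the torus and independent of the $Y_i$. Let $(Y,Y')$ be a $W_2$-optimal coupling of the uniform law and the empirical law of the points $Y_i-\zeta$, chosen as a function of these points only. Put
$$V:=T(Y+\zeta),\qquad V':=T(Y'+\zeta),\qquad X:=\nabla\psi(\Pi V'),\qquad b:={\rm Lip}(T)\,{\rm dist}(Y,Y').$$
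These variables have the following properties.

- Given the $Y_i$ and $\zeta$, the pair $(\Pi V,X)$ couples $\nu$ and ${\rm P}^{(n)}$, and $\|V-V'\|\le b$.
- Unconditionally, $V$ is independent of $b$, because $\zeta$ is independent of the points $Y_i-\zeta$ and hence of $(Y,Y')$.
- ${\rm E}b^2\le C\tau_n^2$. This is the classical bound on the expected squared $W_2$ distance for a uniform sample on the cube (Ajtai et al. 1984; see Ledoux 2019 for all $d$).

By (B1), independence, and Lemma A1,
$${\rm E}\,\Gamma_\psi(\Pi V,X)\le{\rm E}\,I_\psi(b)\le CL\tau_n^2.$$
Apply Lemma B1 to $(\psi,\hat\psi)$, conditionally on the $Y_i$ and $\zeta$, with $r=\tau_n+\varepsilon$. Then take expectations. ∎

## Appendix C: Proof of Proposition 4.1

Put $w:=\chi-\psi$ and $m(u):=\max\{\|x-\nabla\psi(u)\|:x\in\partial\chi(u)\}$. The function $m$ is upper semicontinuous on $D$.

For part (i), a covering argument reduces us to $K=\bar B(u_*,R)$ and $K'=\bar B(u_*,2R)$. Choose $\Lambda\ge1$ such that, on $K'$, the density $p$ and the eigenvalues of $\nabla^2\psi$ lie in $[\Lambda^{-1},\Lambda]$, and the Lipschitz constant of $p$ and the $\gamma$-Hölder constant of $\nabla^2\psi$ are at most $\Lambda$. Write $\eta:=\int_{K'}\|\nabla w\|\,du$.

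Suppose that (i) fails. Then there is a sequence $(\chi,\kappa)=(\chi_k,\kappa_k)$ such that $\sup_Km\ge k(\beta(\kappa)+\eta)$. We drop the index $k$; limits are taken as $k\to\infty$. Constants $C$ depend only on $d,\Lambda,\gamma$.

**Step 1: choice of a point.** Let $u_0$ maximize $(2R-\|u-u_*\|)^dm(u)$ over $K'$. Put
$$\delta:=2R-\|u_0-u_*\|,\qquad M:=m(u_0),\qquad x_0:=\nabla\psi(u_0),\qquad H_0:=\nabla^2\psi(u_0).$$
Then $M\delta^d\ge R^dk(\beta(\kappa)+\eta)$ and $0<\delta\le2R<1$. Together with maximality, this gives
$$m\le2^dM\ \text{ on }B(u_0,\delta/2),\qquad\beta(\kappa)=o(M),\qquad\eta=o(M\delta^d).\tag{C1}$$
In particular, $\kappa=o(M^d)$.

We claim that $M=o(\delta)$. Take $y\in\partial\chi(u_0)-x_0$ with $\|y\|=M$, and fix $\theta\in(0,1/2)$. For almost every $u\in B(u_0+\theta\delta y/M,\theta\delta/2)$, monotonicity of $\partial\chi$ gives
$$\langle\nabla w(u)-y,u-u_0\rangle\ge-\Lambda\|u-u_0\|^2,$$
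whence $M\le3\|\nabla w(u)\|+5\Lambda\theta\delta$. Averaging over this ball,
$$M\le C(\theta\delta)^{-d}\eta+5\Lambda\theta\delta.$$
The first term is $o(M)$ and $\theta$ is arbitrary, so the claim follows.

**Step 2: approximate conservation of mass.** Put $C_0:=\Lambda(1+2^d)$ and $\theta_0:=1/(4C_0\sqrt d)$. Apply Lemma A3 on $B(u_0,\delta/2)$, to $\chi$ and to $\psi$ itself. For $M\le t\le\delta/(4C_0)$, it shows that
$$x\in\partial\chi(u)\cup\partial\psi(u),\quad\|x-x_0\|\le t\quad\Longrightarrow\quad\|u-u_0\|\le C_0t.\tag{C2}$$
Let $M\le t\le\theta_0\delta$, and let $A_t$ be the cube $x_0+[-t,t]^d$. By (C2), both ${\rm P}(A_t)$ and ${\rm P}_\chi(A_t)$ are at most $Ct^d$. The assumption on $\Delta$ then implies
$$|{\rm P}_\chi(A)-{\rm P}(A)|\le C(\kappa t^d)^{1/2}\quad\text{for every box }A\subset A_t.$$
A smooth function $g$ supported in $A_t$ satisfies
$$g(x)=\int_{A_t}\mathbf 1\{x\in A_t,\ x\ge z\}\,\partial_1\cdots\partial_dg(z)\,dz,$$
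where $x\geq z$ is meant coordinatewise. Hence, for $G\in C_c^\infty(B(0,1))$,
$$\Big|\int G\Big(\frac{x-x_0}t\Big)\,d({\rm P}_\chi-{\rm P})(x)\Big|\le C\|G\|_{C^d}(\kappa t^d)^{1/2}.\tag{C3}$$

**Step 3: blow-up at scale $M$.** Define
$$\Psi_k(z):=M^{-2}\big[\chi(u_0+Mz)-\chi(u_0)-M\langle x_0,z\rangle\big].$$
These convex functions are defined on balls exhausting $\mathbb R^d$, and
$$\nabla\Psi_k(z)=H_0z+M^{-1}\nabla w(u_0+Mz)+o(1)$$
locally uniformly. By (C1), along a subsequence, $H_0\to H$ and $\Psi_k\to\Psi$ locally uniformly, and $\nabla\Psi_k\to\nabla\Psi$ almost everywhere. The limit $\Psi$ is convex on $\mathbb R^d$, satisfies $\|\nabla\Psi(z)-Hz\|\le2^d$, and has a subgradient of norm one at the origin.

Let $g\in C_c^\infty(B(0,N))$ with $N\ge1$. Apply (C3) with $G=g(N\,\cdot)$ and $t=NM$, and divide by $p(u_0)M^d$. The right-hand side tends to zero, since $\kappa=o(M^d)$. By (C2), only points $\|z\|\le C_0N$ contribute to the left-hand side. Dominated convergence gives
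$$\int g(\nabla\Psi(z))\,dz=\int g(Hz)\,dz.$$
So $\nabla\Psi$ pushes Lebesgue measure to $(\det H)^{-1}$ times Lebesgue measure.

The slopes shared by the subdifferentials of $\Psi$ at two distinct points form a null set, whose preimage under $\nabla\Psi$ is therefore also null. It follows that $|\partial\Psi(A)|=\det H\,|A|$ for every Borel set $A$. Thus $\Psi$ is an Aleksandrov solution, hence a viscosity solution, of $\det\nabla^2\Psi=\det H$ on $\mathbb R^d$.

By the Jörgens–Calabi–Pogorelov theorem, every such entire convex solution is a quadratic polynomial (Caffarelli and Li 2003, Theorem 1.1). Since $\nabla\Psi(z)-Hz$ is bounded, it is a constant vector $e$, and $\|e\|=1$. Consequently,
$$M^{-1}\nabla w(u_0+M\,\cdot)\to e\quad\text{in }L^1_{\rm loc}(\mathbb R^d).\tag{C4}$$

**Step 4: comparison of scales.** Fix a nonzero smooth function $f\ge0$ with compact support in $(0,\Lambda^{-1})$. Define
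$$\varphi(y):=c_0f(\langle y,H_0y\rangle),\qquad\Phi(y):=\frac{c_0}2\int_{\langle y,H_0y\rangle}^\infty f(s)\,ds,\qquad G(x):=(\partial_e\Phi)(H_0^{-1}x),$$
where $c_0$ makes $\varphi$ a probability density. These functions are supported in the unit ball, and their derivatives of each order are bounded uniformly in $k$. They satisfy
$$H_0^{-1}\nabla\Phi(y)=-y\varphi(y),\qquad H_0^{-1}\nabla\partial_e\Phi(y)=(\nabla G)(H_0y).$$
Consider the local average
$$\mu(t):=t^{-d}\int\varphi\Big(\frac{u-u_0}t\Big)\,\partial_ew(u)\,du .$$
Write $y=(u-u_0)/t$. Differentiating in $t$, and then integrating by parts twice,
$$\dot\mu(t)=t^{-d-1}\int\big[{\rm div}(H_0^{-1}\nabla\Phi)\big](y)\,\partial_ew(u)\,du=t^{-d-1}\int\big\langle(\nabla G)(H_0y),\nabla w(u)\big\rangle\,du.\tag{C5}$$

On the other hand, the integral in (C3) equals
$$\int\Big[G\Big(\frac{\nabla\psi(u)-x_0+\nabla w(u)}t\Big)-G\Big(\frac{\nabla\psi(u)-x_0}t\Big)\Big]\,p(u)\,du.$$
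By (C2), the integrand vanishes outside $\bar B(u_0,C_0t)$. On that ball,
$$\|\nabla w\|\le2^dM,\qquad\frac{\nabla\psi(u)-x_0}t=H_0y+O(t^\gamma),\qquad p(u)=p(u_0)+O(t).$$
By Taylor's formula and (C5), the integral is therefore
$$p(u_0)\,t^d\dot\mu(t)+O\big(t^d(Mt^{\gamma-1}+M^2t^{-2})\big).$$
Combining this with (C3), for $M\le t\le\theta_0\delta$,
$$|\dot\mu(t)|\le C\big(\kappa^{1/2}t^{-d/2}+Mt^{\gamma-1}+M^2t^{-2}\big).\tag{C6}$$

Fix $N\ge1$ and $\theta\in(0,\theta_0]$, and integrate (C6) from $NM$ to $\theta\delta$. The first term contributes $o(M)$:

- for $d\ge3$, its integral is at most $CM(\kappa/M^d)^{1/2}$;
- for $d=2$, its integral is at most $C\kappa^{1/2}\log(1/M)\le C\beta(\kappa)$, since $M\ge\kappa^{1/2}$ eventually.

Moreover, $|\mu(\theta\delta)|\le C(\theta\delta)^{-d}\eta=o(M)$ by (C1), while $\mu(NM)/M\to1$ by (C4). Dividing by $M$ and passing to the limit,
$$1\le C(\theta^\gamma+N^{-1}).$$
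Since $C$ depends on neither $\theta$ nor $N$, this is a contradiction. Part (i) is proved.

For part (ii), take the original $K$ and $K'$. Apply (i) to a closed $R_1$-neighborhood of $K$ contained in the interior of $K'$, so that $m\le C\mathcal E$ there. Let $\Lambda^{-1}$ bound the Hessian of $\psi$ from below on that neighborhood. If $\Lambda C\mathcal E<R_1$, Lemma A3 gives $\|\tilde u-u\|\le\Lambda C\mathcal E$. Otherwise, $\|\tilde u-u\|\le2\le2\Lambda C\mathcal E/R_1$. ∎

## Appendix D: Proofs of Proposition 5.2, Proposition 5.3, and Proposition 3.2(ii)

**Proof of Proposition 5.2.** Choose $K'$ as in Proposition 4.1, and put
$$r:=\max(W^{(n)},r_{n,\alpha}),\qquad\kappa:=\big(\Delta({\rm P}^{(n)},{\rm P})+\kappa_{n,\alpha}^{1/2}\big)^2.$$
Then $r=O_{\rm P}(\rho_n)$. By (2.1), applied at arbitrary levels, $\kappa=O_{\rm P}(\log n/n)$. Since also $\kappa\ge\kappa_{n,\alpha}$, we have $\beta(\kappa)=O_{\rm P}(\beta_n)$.

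With probability tending to one, $\kappa\le1/e$ and $K'\subset B(0,1-6dr)$. On this event, let $\chi\in\mathcal C^{(n)}$. Both $\chi$ and $\psi$ are $r$-compatible, and $\Delta({\rm P}_\chi,{\rm P})^2\le\kappa$. Proposition 3.1 bounds the integral in $\mathcal E$ by $CL^{(n)}r$, uniformly in $\chi$. Proposition 4.1 concludes. ∎

**A family of perturbations.** Let Assumption 1 hold, and fix a closed ball in $D$ on which $\nabla^2\psi\ge\Lambda^{-1}I$. For small $h$, it contains $J\asymp h^{-d}$ disjoint balls $B_j=B(u_j,h)$. Fix $\xi\in C_c^\infty(B(0,1))$ with $\nabla\xi(0)\ne0$ and $\|\nabla^2\xi\|\le1/(2\Lambda)$. Put
$$\xi_j(u):=h^2\xi\big((u-u_j)/h\big),\qquad\psi_j:=\psi+\xi_j.$$
Each $\psi_j$ is a potential.

The images $\nabla\psi_j(B_j)$ and $E_j:=\nabla\psi(B_j)$ coincide. To see this, let $x\in E_j$ and minimize $\psi_j-\langle x,\cdot\rangle$ over $\bar B_j$. Since $\psi_j=\psi$ near the boundary, a minimizer on the boundary would be a local, hence global, minimizer of $\psi-\langle x,\cdot\rangle$ over $\bar B_j$. That function has a unique minimizer, which is interior. So $x\in\nabla\psi_j(B_j)$. The reverse inclusion is symmetric.

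By strict convexity of $\psi$ on $B_j$, no point outside $B_j$ has a subgradient in $E_j$. In particular, the $E_j$ are disjoint. Hence ${\rm P}_{\psi_j}={\rm P}$ outside $E_j$. On $E_j$, the change of variables formula shows that the two laws have a bounded density ratio. Also ${\rm P}(E_j)=\nu(B_j)\le Ch^d$.

**Proof of Proposition 5.3.** Take the above ball inside $K$, and let $\ell_j:=d{\rm P}_{\psi_j}/d{\rm P}$. The functions $\ell_j-1$ are centered and have disjoint supports, and $\int(\ell_j-1)^2d{\rm P}\le Ch^d$. The chi-square divergence of the mixture $J^{-1}\sum_j{\rm P}_{\psi_j}^{\otimes n}$ from ${\rm P}^{\otimes n}$ is therefore at most
$$J^{-1}(1+Ch^d)^n.$$
This tends to zero if $h^d=c\log n/n$ with $c$ small enough.

By (1.2), the event that $\nabla\psi_j(u_j)\in\mathcal B^{(n)}(u_j)$ for some $j$ has probability at least $1-\alpha$ under the mixture. It thus has probability at least $1-\alpha-o(1)$ under $\rm P$. Under $\rm P$, the band also contains every $\nabla\psi(u_j)$ with probability at least $1-\alpha$. When both events occur, its diameter at some $u_j$ is at least $h\|\nabla\xi(0)\|$. ∎

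**Proof of Proposition 3.2(ii).** By scaling, take $L=1$. Let $\psi(u)=\|u\|^2/2$, and place the $B_j$ in a fixed closed ball avoiding the origin. For $\sigma\in\{0,1\}^J$, the potential $\psi+\sum_j\sigma_j\xi_j$ defines a law in $\mathcal P_1$.

Changing $\sigma_j$ changes the gradient only on $B_j$. The law of the sample therefore moves by at most $n\nu(B_j)\le Cnh^d$ in total variation, which is at most $1/2$ for $h=cn^{-1/d}$ with $c$ small. The gradient itself moves by $h^{d+1}\int\|\nabla\xi\|$ in $L^1(B_j)$. Assouad's lemma bounds the minimax risk from below by a constant times $Jh^{d+1}\asymp n^{-1/d}$. ∎

## References

Ajtai, M., Komlós, J. and Tusnády, G. (1984). On optimal matchings. *Combinatorica* 4.

Balakrishnan, S., Manole, T. and Wasserman, L. (2025). Statistical inference for optimal transport maps: recent advances and perspectives. arXiv:2506.19025.

Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.* 9.

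Caffarelli, L. (1990). Interior $W^{2,p}$ estimates for solutions of the Monge–Ampère equation. *Ann. of Math.* 131.

Caffarelli, L. (1992). The regularity of mappings with a convex potential. *J. Amer. Math. Soc.* 5.

Caffarelli, L. and Li, Y. (2003). An extension to a theorem of Jörgens, Calabi, and Pogorelov. *Comm. Pure Appl. Math.* 56.

Carlier, G. (2023). Fenchel–Young inequality with a remainder and applications to convex duality and optimal transport. *SIAM J. Optim.* 33.

Carlier, G., Delalande, A. and Mérigot, Q. (2025). Quantitative stability of the pushforward operation by an optimal transport map. *Found. Comput. Math.* 25.

Chernozhukov, V., Galichon, A., Hallin, M. and Henry, M. (2017). Monge–Kantorovich depth, quantiles, ranks and signs. *Ann. Statist.* 45.

Chizat, L., Roussillon, P., Léger, F., Vialard, F.-X. and Peyré, G. (2020). Faster Wasserstein distance estimation with the Sinkhorn divergence. *NeurIPS* 33.

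del Barrio, E., González-Sanz, A. and Hallin, M. (2020). A note on the regularity of optimal-transport-based center-outward distribution and quantile functions. *J. Multivariate Anal.* 180.

del Barrio, E., González-Sanz, A., Loubes, J.-M. and Rodríguez-Vítores, D. (2025). Distributional limit theory for optimal transport. arXiv:2505.19104.

Delalande, A. and Mérigot, Q. (2023). Quantitative stability of optimal transport maps under variations of the target measure. *Duke Math. J.* 172.

Dümbgen, L. (2003). Optimal confidence bands for shape-restricted curves. *Bernoulli* 9.

Figalli, A. (2018). On the continuity of center-outward distribution and quantile functions. *Nonlinear Anal.* 177.

García Trillos, N. and Slepčev, D. (2015). On the rate of convergence of empirical measures in ∞-transportation distance. *Canad. J. Math.* 67.

Ghosal, P. and Sen, B. (2022). Multivariate ranks and quantiles using optimal transport: consistency, rates and nonparametric testing. *Ann. Statist.* 50.

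Goldman, M., Huesmann, M. and Otto, F. (2021). Quantitative linearization results for the Monge–Ampère equation. *Comm. Pure Appl. Math.* 74.

González-Sanz, A., Mordant, G. and Sheng, S. (2026). Empirical optimal transport potentials: fast rates and a functional central limit theorem. arXiv:2608.00649.

González-Sanz, A., Sheng, S., Wu, B. and Avella Medina, M. (2026). The influence function of transport-based quantiles. arXiv:2607.19080.

Griepentrog, J., Höppner, W., Kaiser, H.-C. and Rehberg, J. (2008). A bi-Lipschitz continuous, volume preserving map from the unit ball onto a cube. *Note Mat.* 28.

Hallin, M., del Barrio, E., Cuesta-Albertos, J. and Matrán, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach. *Ann. Statist.* 49.

Hallin, M., La Vecchia, D. and Liu, H. (2020). Rank-based testing for semiparametric VAR models: a measure transportation approach. arXiv:2011.06062.

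Hütter, J.-C. and Rigollet, P. (2021). Minimax estimation of smooth optimal transport maps. *Ann. Statist.* 49.

Kono, H. (2026). Central limit theorems for optimal transport functionals. arXiv:2610.27857.

Ledoux, M. (2019). On optimal matching of Gaussian samples. *J. Math. Sci.* 238.

Li, W. and Nochetto, R. (2021). Quantitative stability and error estimates for optimal transport plans. *IMA J. Numer. Anal.* 41.

Low, M. (1997). On nonparametric confidence intervals. *Ann. Statist.* 25.

Manole, T., Balakrishnan, S., Niles-Weed, J. and Wasserman, L. (2023). Central limit theorems for smooth optimal transport maps. arXiv:2312.12407.

Manole, T., Balakrishnan, S., Niles-Weed, J. and Wasserman, L. (2024). Plugin estimation of smooth optimal transport maps. *Ann. Statist.* 52.

McCann, R. (1995). Existence and uniqueness of monotone measure-preserving maps. *Duke Math. J.* 80.

OpenAI (2026). Sharp one-third stability of Brenier maps. Preprint, github.com/openai/math.

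Ponnoprat, D., Okano, R. and Imaizumi, M. (2024). Uniform confidence band for optimal transport map on one-dimensional data. *Electron. J. Stat.* 18.

Pooladian, A.-A., Divol, V. and Niles-Weed, J. (2023). Minimax estimation of discontinuous optimal transport maps: the semi-discrete case. *ICML*.

Simon, L. (1997). Schauder estimates by scaling. *Calc. Var. Partial Differential Equations* 5.
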